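\documentclass[12pt,fleqn]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Note}[theorem]{Notation}
\numberwithin{equation}{section}

\def\a{\mathfrak{a}}
\def\R{{\bf R}}
\def\id{{\rm id}}

\begin{document}

\begin{center}
A short proof of the sharp estimates for $W$-invariant Dunkl and heat kernels, valid for all root systems
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Graczyk and Sawyer obtained sharp two-sided estimates of the $W$-invariant Dunkl kernel of type $A_n$ from a recursive integral formula. We give a short proof of their theorem which uses only the first-order equations defining the Dunkl kernel. The argument applies to every root system with positive multiplicities, so it also proves their general conjecture. Sharp estimates of the heat and Newton kernels follow.
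\end{abstract}

\section{Introduction and notations}\label{intro}

The size of the Dunkl kernel at real arguments determines that of the heat kernel and of the potential kernels of Dunkl analysis. The difficulty in estimating it is to obtain bounds that remain uniform when both arguments approach the walls of a Weyl chamber. We first fix the setting.

Let $\Sigma$ be a root system in $\a=\R^d$, not necessarily crystallographic or spanning. Write $\alpha(X)=\langle\alpha,X\rangle$ and $\sigma_\alpha X=X-2\,\alpha(X)\,\alpha/|\alpha|^2$, and let $W$ be the group generated by the reflections $\sigma_\alpha$. We choose a system of positive roots, with simple roots $\alpha_1,\dots,\alpha_n$ and open chamber $\a^+$. We need two standard facts \cite[Chapter 1]{Humphreys}: each positive root is a nonnegative combination of the simple roots, and $w\,\a^+\cap\a^+=\emptyset$ for $w\in W\setminus\{\id\}$.

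Fix a $W$-invariant multiplicity function $k:\Sigma\to(0,\infty)$ and put
\begin{align*}
\gamma=\sum_{\alpha>0}k(\alpha),\qquad \kappa=\min_{\alpha>0}k(\alpha).
\end{align*}
The Dunkl kernel $E_k$ is the real-analytic function on $\a\times\a$ determined by $E_k(0,\lambda)=1$ and the equations
\begin{align}\label{def}
\partial_\xi E_k(X,\lambda)+\sum_{\alpha>0}k(\alpha)\,\alpha(\xi)\,
\frac{E_k(X,\lambda)-E_k(\sigma_\alpha X,\lambda)}{\alpha(X)}
=\langle\xi,\lambda\rangle\,E_k(X,\lambda)
\end{align}
for all $\xi\in\a$, the derivative being taken in $X$. It satisfies $E_k(wX,w\lambda)=E_k(X,\lambda)$ for $w\in W$; see \cite{Dunkl,deJeu}. In particular, $E_k(\sigma_\alpha X,\lambda)=E_k(X,\sigma_\alpha\lambda)$. Nothing else from Dunkl theory is used in Section \ref{comp}.

The $W$-invariant Dunkl kernel, or spherical function, is
\begin{align*}
\psi_\lambda(X)=\frac1{|W|}\sum_{w\in W}E_k(wX,\lambda)=\frac1{|W|}\sum_{w\in W}E_k(X,w\lambda).
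\end{align*}
It is also written $\psi_\lambda(e^X)$ in \cite{GS}. We write $f\lesssim g$ if $f\le C\,g$ with $C$ depending only on $\Sigma\subset\R^d$ and $k$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Graczyk and Sawyer proposed the following estimate \cite[Conjecture 18]{GScomplex}.

\begin{conjecture}\label{C}
For $X,\lambda\in\overline{\a^+}$,
\begin{align*}
\psi_\lambda(X)\asymp\frac{e^{\langle X,\lambda\rangle}}{\prod_{\alpha>0}(1+\alpha(X)\,\alpha(\lambda))^{k(\alpha)}}.
\end{align*}
\end{conjecture}

For $A_n$ with multiplicity $k>0$, the statement reads
\begin{align}\label{CC}
\psi_\lambda(X)\asymp\frac{e^{\langle X,\lambda\rangle}}{\prod_{i<j\le n+1}(1+(x_i-x_j)(\lambda_i-\lambda_j))^{k}},
\qquad X,\lambda\in\overline{\a^+},
\end{align}
and this is the main theorem of \cite{GS}. The root system is fixed here, as it must be: for $k=1$, the Harish-Chandra--Itzykson--Zuber formula shows that the quotient of the two sides tends to $1!\,2!\cdots n!$ along regular rays.

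\begin{remark}
The case $k=1$ of \eqref{CC} was settled in \cite{GScomplex}. The proof for all $k>0$ in \cite{GS} starts from Sawyer's recursive integral formula \cite{Sawyer} and proceeds by induction on $n$. It splits the domain of integration according to the largest simple root, and it treats $k\le1$ and $k>1$ separately.

Sharp estimates of $E_k$ in all chambers are known for $A_2$ \cite{GSA2} and, by the work of Anker and Trojan \cite{AT}, for dihedral systems. For general root systems, there are results in cones away from the walls \cite{RdJ,AG} and heat kernel bounds with non-matching Gaussian factors \cite{DH}. Langen \cite{Langen} recently proved the upper bound for $E_k(\cdot,\lambda)$ on $\overline{\a^+}$, with a constant depending on the regular parameter $\lambda$. To our knowledge, Conjecture \ref{C} has remained open in general.
\end{remark}

Our main tool is equation \eqref{def} itself. It expresses the logarithmic derivative of $E_k$ through the ratios $E_k(X,\sigma_\alpha\lambda)/E_k(X,\lambda)$. Two rough bounds on these ratios suffice, provided that we integrate along a suitable broken line from $0$ to $X$. The upper and lower estimates are obtained together, with no integral representation, no induction on the rank and no case distinction on $k$.

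Several ingredients are due to others. The study of \eqref{def} as a system of ordinary differential equations indexed by $W$ goes back to de Jeu \cite{deJeu} and R\"osler and de Jeu \cite{RdJ}. Anker and Trojan \cite{AT} divide the kernel by its expected size, as we do, and apply a maximum principle to this system; their method requires a sharp barrier for each $w\in W$. The broken line and its property \eqref{active} appear, in essentially the same form, in \cite[Section 4]{Langen}, where they are part of an induction modelled on work of Clerc. What we add is Proposition \ref{dominant}, which replaces the barriers, and the observation that \eqref{active} and Lemma \ref{lip} make the error integrable uniformly in $\lambda$.

Section \ref{comp} contains the proof of Conjecture \ref{C}, and hence of \eqref{CC}. In Section \ref{app} we deduce the estimates of the heat and Newton kernels.

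\section{Proof of the Conjecture}\label{comp}

\begin{Note}
Given $X\in\a^+$ and $\lambda\in\a$, we put
\begin{align*}
u_w(t)=E_k(tX,w\lambda),\qquad b_w=\langle X,w\lambda\rangle\qquad(w\in W,\ t\ge0).
\end{align*}
Equation \eqref{def} at $(tX,w\lambda)$, with $\xi=tX$, becomes
\begin{align}\label{ode}
t\,u_w'=(t\,b_w-\gamma)\,u_w+\sum_{\alpha>0}k(\alpha)\,u_{\sigma_\alpha w},\qquad u_w(0)=1.
\end{align}
\end{Note}

The first lemma is a known consequence of R\"osler's positivity theorem \cite{RoeslerPos}. We derive it directly from \eqref{ode}.

\begin{lemma}\label{lip}
For $X\in\a^+$ and $\lambda,\mu\in\a$,
\begin{align*}
0<E_k(X,\lambda)\le e^{|X|\,|\lambda-\mu|}\,E_k(X,\mu).
\end{align*}
\end{lemma}

\begin{proof}
Suppose that smooth functions $v_w$ on $[0,\infty)$ satisfy $v_w(0)>0$ and the differential equations in \eqref{ode} with $\ge$ in place of $=$. Then they all stay positive. Indeed, if $t_0$ were the first time at which one of them vanishes, every $t^\gamma e^{-t\,b_w}v_w(t)$ would be positive and increasing on $(0,t_0)$, a contradiction.

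Taking $v_w=u_w$ shows that $E_k(X,\cdot)>0$. Now let $c=|X|\,|\lambda-\mu|$ and $\theta>1$. Since $c+\langle X,w\mu\rangle\ge b_w$, we may also take
\begin{align*}
v_w(t)=\theta\,e^{ct}E_k(tX,w\mu)-u_w(t).
\end{align*}
Hence $v_\id(1)>0$, and we let $\theta\to1$.
\end{proof}

Next we show that the term $w=\id$ accounts for a fixed proportion of the sum defining $\psi_\lambda$.

\begin{proposition}\label{dominant}
Let $A=(1+\gamma/\kappa)^{|W|-1}$. For $X,\lambda\in\a^+$,
\begin{align*}
\sum_{w\in W}E_k(X,w\lambda)\le A\,E_k(X,\lambda).
\end{align*}
\end{proposition}

\begin{proof}
Enumerate $W=\{w_1,\dots,w_N\}$ so that $b_{w_1}\ge\dots\ge b_{w_N}$. If $w\ne\id$, then $\alpha(w\lambda)<0$ for some $\alpha>0$, and so
\begin{align*}
b_{\sigma_\alpha w}=b_w-2\,\alpha(X)\,\alpha(w\lambda)/|\alpha|^2>b_w.
\end{align*}
Therefore $w_1=\id$, and each $w_{j+1}$ equals $\sigma_\alpha w_i$ for some $\alpha>0$ and some $i\le j$.

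Consider the partial sums and weighted means
\begin{align*}
U_j=\sum_{i\le j}u_{w_i},\qquad B_j=\frac1{U_j}\sum_{i\le j}b_{w_i}\,u_{w_i}.
\end{align*}
The weights are positive and the $b_{w_i}$ are nonincreasing, so $B_j\ge B_N$. Summing \eqref{ode} over all of $W$ gives $U_N'=B_N\,U_N$. For $j<N$, we sum \eqref{ode} over $w_1,\dots,w_j$ and discard all the positive terms $k(\alpha)\,u_{\sigma_\alpha w_i}$ except one with $\sigma_\alpha w_i=w_{j+1}$. This gives
\begin{align*}
t\,U_j'\ge(t\,B_N-\gamma)\,U_j+\kappa\,(U_{j+1}-U_j).
\end{align*}
The quotients $q_j=U_j/U_N\in(0,1]$ thus satisfy
\begin{align*}
t\,q_j'+(\gamma+\kappa)\,q_j\ge\kappa\,q_{j+1}.
\end{align*}
Multiplying by $t^{\gamma+\kappa-1}$ and integrating from $0$, we get
\begin{align*}
\inf_{t>0}q_j(t)\ge\frac{\kappa}{\gamma+\kappa}\,\inf_{t>0}q_{j+1}(t).
\end{align*}
Since $q_N=1$, it follows that $q_1(1)\ge1/A$.
\end{proof}

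\begin{corollary}\label{decay}
For $X,\lambda\in\a^+$ and $\alpha>0$,
\begin{align*}
\frac{E_k(X,\sigma_\alpha\lambda)}{E_k(X,\lambda)}\lesssim\frac1{\alpha(X)\,\alpha(\lambda)}.
\end{align*}
\end{corollary}

\begin{proof}
Let $r=u_{\sigma_\alpha}/u_\id$ and $b=b_\id-b_{\sigma_\alpha}=2\,\alpha(X)\,\alpha(\lambda)/|\alpha|^2$. Proposition \ref{dominant}, applied at $tX$, gives $u_w\le A\,u_\id$ for every $w$. By \eqref{ode},
\begin{align*}
(t\,r)'+b\,t\,r=r+\sum_{\beta>0}k(\beta)\,\frac{u_{\sigma_\beta\sigma_\alpha}-r\,u_{\sigma_\beta}}{u_\id}\le(1+\gamma)\,A.
\end{align*}
Multiplying by $e^{bt}$ and integrating over $[0,1]$ yields $r(1)\le(1+\gamma)\,A/b$.
\end{proof}

\begin{theorem}\label{main}
Conjecture \ref{C} holds for every root system and every positive multiplicity function. More precisely, for $X,\lambda\in\overline{\a^+}$,
\begin{align*}
\psi_\lambda(X)\asymp E_k(X,\lambda)\asymp\frac{e^{\langle X,\lambda\rangle}}{\prod_{\alpha>0}(1+\alpha(X)\,\alpha(\lambda))^{k(\alpha)}}.
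\end{align*}
\end{theorem}

\begin{proof}
By continuity we may assume that $X,\lambda\in\a^+$. The first comparison follows from positivity and Proposition \ref{dominant}. For the second, fix $\lambda$ and consider the following functions of $X$:
\begin{align*}
&a_\alpha=\alpha(X)\,\alpha(\lambda),\qquad r_\alpha=\frac{E_k(X,\sigma_\alpha\lambda)}{E_k(X,\lambda)},\\
&F=\log E_k(X,\lambda)-\langle X,\lambda\rangle+\sum_{\alpha>0}k(\alpha)\,\log(1+a_\alpha).
\end{align*}
We must show that $|F(X)|\lesssim1$. We have $F(0)=0$, and \eqref{def} gives
\begin{align}\label{dF}
\partial_\xi F=\sum_{\alpha>0}k(\alpha)\,\frac{\partial_\xi a_\alpha}{a_\alpha}\left(r_\alpha-\frac1{1+a_\alpha}\right)\qquad\text{on }\a^+.
\end{align}

Let $H_1,\dots,H_n$ be the basis of the span of $\Sigma$ with $\alpha_i(H_j)=\delta_{ij}$, and put
\begin{align*}
X_s=\sum_{i=1}^n\min\{\alpha_i(X),s\}\,H_i,\qquad 0\le s\le S:=\max_i\alpha_i(X).
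\end{align*}
(In type $A_n$, each gap $x_i-x_{i+1}$ is truncated at $s$.) Then $X_0=0$ and $X_s\in\a^+$ for $s>0$. Since $X-X_S$ is orthogonal to $\Sigma$, \eqref{dF} gives $F(X_S)=F(X)$. From now on, $a_\alpha$ and $r_\alpha$ are evaluated at $X_s$, and a prime denotes the derivative in $s$ away from the finitely many corners of the path. Each $a_\alpha$ is continuous, piecewise linear and nondecreasing in $s$.

Suppose that $a_\alpha'(s)\ne0$, and write $\alpha=\sum_i m_i\,\alpha_i$ with $m_i\ge0$. There is then an $i$ with $m_i>0$ and $\alpha_i(X)>s$, so that $\alpha(X_s)\ge m_i\,s$. Consequently,
\begin{align}\label{active}
|X_s|\lesssim s\lesssim\alpha(X_s).
\end{align}
Lemma \ref{lip}, applied to $\lambda$ and $\sigma_\alpha\lambda$ in both orders, now gives
\begin{align*}
|\log r_\alpha|\le|X_s|\,|\lambda-\sigma_\alpha\lambda|=2\,|X_s|\,\alpha(\lambda)/|\alpha|\lesssim a_\alpha.
\end{align*}
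If $a_\alpha\le1$, it follows that $r_\alpha$ and $1/(1+a_\alpha)$ are both $1+O(a_\alpha)$. If $a_\alpha\ge1$, they are both $O(1/a_\alpha)$ by Corollary \ref{decay}. Hence
\begin{align*}
\left|r_\alpha-\frac1{1+a_\alpha}\right|\lesssim\frac{a_\alpha}{(1+a_\alpha)^2}\qquad\text{whenever }a_\alpha'\ne0.
\end{align*}
Roots with $a_\alpha'=0$ contribute nothing to the derivative of $F(X_s)$. Integrating \eqref{dF} along the path, we conclude that
\begin{align*}
|F(X)|\lesssim\sum_{\alpha>0}k(\alpha)\int_0^S\frac{a_\alpha'(s)\,ds}{(1+a_\alpha(s))^2}
\le\gamma\int_0^\infty\frac{da}{(1+a)^2}=\gamma.
\end{align*}
\end{proof}

\section{Applications}\label{app}

For type $A$, the estimates of $p_t^W$ and $N^W$ below were derived from \eqref{CC} in \cite[Section 3]{GS}. We follow the same route for arbitrary $\Sigma$ and $k>0$.

\subsection{Estimates of the heat kernel}

With $c_k>0$ the Macdonald--Mehta constant, the Dunkl heat kernel is \cite{RoeslerHeat}
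\begin{align}\label{heatdef}
p_t(X,Y)=\frac{e^{-(|X|^2+|Y|^2)/(4t)}}{c_k\,(2t)^{\gamma+d/2}}\,E_k\Bigl(X,\frac Y{2t}\Bigr).
\end{align}
Its $W$-invariant version is $p_t^W(X,Y)=|W|^{-1}\sum_{w\in W}p_t(X,wY)$.

\begin{theorem}\label{heat}
For $t>0$ and $X,Y\in\overline{\a^+}$,
\begin{align*}
p_t^W(X,Y)\asymp p_t(X,Y)\asymp\frac{t^{-d/2}\,e^{-|X-Y|^2/(4t)}}{\prod_{\alpha>0}(t+\alpha(X)\,\alpha(Y))^{k(\alpha)}}.
\end{align*}
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} with $\lambda=Y/(2t)$ in \eqref{heatdef}, and distribute the factor $(2t)^\gamma$ over the product.
\end{proof}

\subsection{Estimates of the Newton kernel}

The $W$-invariant Newton kernel is $N^W(X,Y)=\int_0^\infty p_t^W(X,Y)\,dt$. The following estimate was conjectured by Graczyk, Luks and Sawyer \cite{GLS}, who proved it in the complex case.

\begin{theorem}
For $d\ge3$ and distinct $X,Y\in\overline{\a^+}$,
\begin{align*}
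N^W(X,Y)\asymp\frac{|X-Y|^{2-d}}{\prod_{\alpha>0}|X-\sigma_\alpha Y|^{2k(\alpha)}}.
\end{align*}
\end{theorem}

\begin{proof}
Let $\tau=|X-Y|^2$ and $P(t)=\prod_{\alpha>0}(t+\alpha(X)\,\alpha(Y))^{k(\alpha)}$. Theorem \ref{heat} and the substitution $t=\tau v$ give
\begin{align*}
N^W(X,Y)\asymp\frac{\tau^{1-d/2}}{P(\tau)}\int_0^\infty v^{-d/2}\,e^{-1/(4v)}\,\frac{P(\tau)}{P(\tau v)}\,dv.
\end{align*}
The quotient $P(\tau)/P(\tau v)$ lies between $1$ and $v^{-\gamma}$. As $d\ge3$, the integral is therefore $\asymp1$. It remains to note that
\begin{align*}
|X-\sigma_\alpha Y|^2=\tau+4\,\alpha(X)\,\alpha(Y)/|\alpha|^2\asymp\tau+\alpha(X)\,\alpha(Y).
\end{align*}
\end{proof}

\end{document}
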